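\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{iprop}[ithm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[A local-global principle for torsion]{A local-global principle for torsion of composite order\\ on abelian varieties of any dimension}
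\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$. For $g=1$, Katz showed that torsion present in almost all reductions of $A$ comes from rational torsion on an isogenous variety; he also showed that this fails for $g\geq 3$. We prove a version valid in every dimension. If almost all reductions contain $(\zz/N\zz)^k$ with $k>g/2$, and the prime factors of $N$ are large in terms of $g$ and $[K:\qq]$, then some $K$-isogenous variety has a rational torsion subgroup of order $N^{2k-g}$. The constant $1/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $\C(A)$ be its $K$-isogeny class. At a prime $\p$ of good reduction, write $A_\p$ for the reduction and $k_\p$ for the residue field. Throughout, \defi{almost all} $\p$ means a set of density one. If some $A'\in\C(A)$ has $N\mid\#A'(K)_\tors$, then $N\mid \#A_\p(k_\p)$ for almost all $\p$. Lang asked whether the converse holds.

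Katz \cite{katz} proved that it does for elliptic curves, and for abelian surfaces when $N$ is prime, and he gave counterexamples in every dimension $g\geq3$. Examples of Serre and of Cullinan--Yelton \cite{cy} show that it can fail for surfaces when $N$ is the square of a prime. Cullinan \cite{cullinan} studied the exceptions in dimension three, and Alessandr\`i--Coppola \cite{ac} adapted Katz's argument to varieties of $\GL_2$-type. The parallel problem for isogenies of elliptic curves was treated in prime degree by Sutherland \cite{sutherland} and in composite degree by Vogt \cite{vogt}, who found that new exceptions appear on passing from $\ell$ to $\ell^m$. These works all analyze subgroups of a matrix group of small rank. We look instead for a principle that holds in all dimensions and at composite level, by letting the local hypothesis grow with $g$.

\begin{question}
Suppose that $A_\p(k_\p)$ contains $(\zz/N\zz)^k$ for almost all $\p$. How large must $k$ be to force rational torsion of order $N$ in $\C(A)$?
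\end{question}

Our answer is exact away from small primes, in the following sense. The constant $\beta(g)$, which depends only on $g$, is given in \eqref{beta}.

\begin{defin}
A prime $\fl$ of $K$ above $\ell$, with ramification index $e$, is \defi{admissible} if $\ell>\beta(g)\,e$. A rational prime is admissible if some prime above it is.
\end{defin}

In particular, every $\ell>\beta(g)[K:\qq]$ is admissible, whatever $A$ is.

\begin{ithm}\label{main}
Let $N$ be a positive integer all of whose prime factors are admissible. If $t$ divides $\#A_\p(k_\p)[N]$ for almost all $\p$, then there is an $A'\in\C(A)$ such that
\[ t^2 \ \text{ divides } \ N^g\cdot\#A'(K)[N]. \]
In particular, if $A_\p(k_\p)$ contains $(\zz/N\zz)^k$ for almost all $\p$ and $k>g/2$, then $N^{2k-g}$ divides $\#A'(K)_\tors$.
\end{ithm}

\begin{rem}
Nothing is assumed about the endomorphisms, polarizations or reduction of $A$, and no field extension is made. The examples of Section \ref{sec_ex} show that for $g=3,7,15,\dots$ and $k=(g-1)/2$ there may be no rational $N$-torsion in $\C(A)$ at all. They also show that the exponent $2k-g$ cannot be replaced by $2k-g+2$.
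\end{rem}

The proof also answers Lang's question, in its original form, under a condition at one prime. Over a finite extension of $K_\fl$, the reduction of $A$ becomes an extension of an abelian variety $B$ by a torus. The \defi{$\ell$-rank of $A$ at $\fl$} is the dimension of this torus plus $\dim_{\ff_\ell}B[\ell](\bar\ff_\ell)$. It is at most $g$.

\begin{ithm}\label{lang}
Suppose that above each prime factor $\ell$ of $N$ there is an admissible prime at which $A$ has $\ell$-rank at most $2$. If $N\mid\#A_\p(k_\p)$ for almost all $\p$, then $N\mid\#A'(K)_\tors$ for some $A'\in\C(A)$.
\end{ithm}

Thus a threefold can be a counterexample at $\ell$ only if it is ordinary at every admissible prime above $\ell$.

The heart of Theorem \ref{main} is an inequality for linear groups, proved in Section \ref{sec_fixed}. We write $\len$ for the length of a finite $\zz_\ell$-module. A \defi{trivial subquotient} of a $G$-module is a finite quotient $U/U'$ of $G$-stable submodules on which $G$ acts trivially.

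\begin{iprop}\label{group}
Let $\ell\geq 2^n+2$ be prime, let $G\subseteq\GL_n(\zz_\ell)$ be closed, and let $V=(\zz/\ell^m\zz)^n$. If $\len V^\sigma\geq f$ for every $\sigma\in G$, then $V$ has a trivial subquotient of length at least $2f-\len V$.
\end{iprop}

For $m=1$ and $f\geq n/2$, a trivial composition factor exists by the solution of Neumann's conjecture on average fixed spaces, due to Guralnick--Mar\'oti \cite{gm}. Composition factors are not enough at composite level: for an $\ell$-group they are all trivial, while we need a single long trivial subquotient. Proposition \ref{group} is closer to the inequality $\operatorname{ncrk}\leq 2\operatorname{rk}$ between the noncommutative and commutative ranks of a space of matrices \cite{flanders,fr}. We use an $\ell$-adic form of Flanders' argument. We combine it with Harder--Narasimhan filtrations of the kind used by Faltings--W\"ustholz \cite{fw}, whose uniqueness makes them $G$-stable. Ivanyos--Mittal--Qiao \cite{imq} used uniqueness in a similar way for complex Lie algebras.

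Applied directly to $A[N]$, Proposition \ref{group} would require $k>g$. Arithmetic halves the threshold: tame inertia at $\ell$ reduces the problem to a module of rank at most $g$.

If one gives up the exact exponent, a separate and softer argument covers all primes and the boundary case $k=g/2$.

\begin{ithm}\label{soft}
There are positive integers $C$ and $E$, depending only on $g$, with the following property. Let $w$ be the largest integer such that $\Gal(K(\mu_w)/K)$ is killed by $E$. For any $N$, if $A_\p(k_\p)$ contains $(\zz/N\zz)^k$ for almost all $\p$ and $k\geq g/2$, then $N$ divides $(w\cdot\#A'(K)_\tors)^C$ for some $A'\in\C(A)$.
\end{ithm}

Here $w$ is bounded in terms of $g$ and $[K:\qq]$. We do not obtain an exact statement when $k=g/2$ or at inadmissible primes. Nor do we prove the corresponding principle for cyclic isogenies, where the local eigenvalue varies with $\p$.

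Section \ref{prelim} collects the results we quote. In Section \ref{rephrase} we translate the problem into group theory and deduce Theorems \ref{main} and \ref{lang} from Proposition \ref{group} and a reduction theorem; these two are proved in Sections \ref{sec_fixed} and \ref{sec_weight}. Section \ref{sec_small} proves Theorem \ref{soft}, and Section \ref{sec_ex} gives the examples.

\section{Preliminaries}\label{prelim}

\subsection{Galois representations}
For a prime $\ell$, let $T=T_\ell A$ and let $G\subseteq\GL(T)$ be the image of $\Gal(\bar K/K)$. Except in Section \ref{sec_fixed}, we put $n=2g$. We write $v$ for the $\ell$-adic valuation and fix a generator $a$ of $\ff_\ell^\times$.

\begin{lem}\label{inertia}
Let $\fl\mid\ell$ have ramification index $e$, with $\ell>3^{n^2}e+1$, and let $r$ be the $\ell$-rank of $A$ at $\fl$. Put $b_0=n!\,3^{n^2}e$. Some $\gamma\in G$ has eigenvalues $a^{w_1},\dots,a^{w_n}$ on $A[\ell]$, where $0\leq w_i\leq b_0$ and at most $r$ of the $w_i$ are zero.
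\end{lem}

\begin{proof}
The variety $A$ is semistable over the maximal unramified extension $F$ of $K_\fl(A[3])$, whose absolute ramification index is $e'\leq3^{n^2}e$. Let $s$ be its toric rank. By \cite[Exp.~IX]{sga}, $A[\ell]$ has a finite flat subgroup over $\mathcal O_F$ whose \'etale quotient has order $\ell^{r-s}$, and the quotient of $A[\ell]$ by this subgroup has order $\ell^s$ and trivial inertia action. So each simple constituent $H$ of $A[\ell]$ over $F$ has a finite flat model.

If $H$ has dimension $d$, then inertia acts on it through a product $\prod_{j=1}^d\psi_j^{n_j}$ of the fundamental characters of level $d$, with $0\leq n_j\leq e'$ \cite[Cor.~3.4.4]{raynaud}. Choose $\gamma$ in inertia on which a fundamental character of level $n!$ takes the value $a$. Every fundamental character of level $d$ then takes the value $a^{n!/d}$. Hence $\gamma$ acts on $H$ by $a^w$, where $w=(n!/d)\sum_j n_j\leq b_0$.

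If $w=0$, then inertia acts trivially on $H$. Since $e'<\ell-1$, the model of $H$ is unique \cite[Thm.~3.3.3]{raynaud}, so it is \'etale. The \'etale constituents have total dimension $r$.
\end{proof}

\subsection{Linear groups}
We use three published theorems.

\begin{thm}[{Larsen--Pink \cite[Thm.~0.2]{lp}}]\label{LP}
There is a constant $J(n)$ such that every subgroup $\Gamma\subseteq\GL_n(\ff_\ell)$ has normal subgroups $\Gamma_3\subseteq\Gamma_2\subseteq\Gamma_1$ with the following properties: $[\Gamma:\Gamma_1]\leq J(n)$; the group $\Gamma_1/\Gamma_2$ is a possibly empty product of simple groups of Lie type in characteristic $\ell$; the group $\Gamma_2/\Gamma_3$ is abelian of order prime to $\ell$; and $\Gamma_3$ is an $\ell$-group.
\end{thm}

\begin{thm}[{Katz \cite[Thm.~1]{katz}}]\label{Katz}
Let $H\subseteq\GL_2(\qq_\ell)$ be compact, with $\det(1-h)\equiv0\pmod{\ell^m}$ for all $h\in H$. Then there are $H$-stable lattices $L'\subseteq L$ such that $L/L'$ has order $\ell^m$ and trivial action.
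\end{thm}

\begin{thm}[{Guralnick--Mar\'oti \cite[Cor.~1.2]{gm}}]\label{GM}
If a finite group acts on a nonzero finite-dimensional vector space $V$ with no trivial composition factor, then some element $\sigma$ has $\dim V^\sigma<\frac12\dim V$.
\end{thm}

The last of these relies on the classification of finite simple groups, and is needed only for Theorem \ref{soft}. We set
\begin{equation}\label{beta}
\beta(g)=2n\,(n!)^2\,3^{n^2}J(n)^2,\qquad n=2g.
\end{equation}

\section{Group-theoretic rephrasing}\label{rephrase}

\subsection{Torsion in $\C(A)$}

\begin{lem}\label{global}
For each $\ell$ in a finite set of primes, let $M_\ell$ be a trivial subquotient of $T_\ell A$. Then $\prod_\ell M_\ell$ embeds in $A'(K)$ for some $A'\in\C(A)$.
\end{lem}

\begin{proof}
Write $M_\ell=U/U'$. For large $j$ we have $U\cap\ell^jT\subseteq U'$. Adding $\ell^jT$ to both modules, we may therefore assume that they have finite index in $T$. There is an $A'\in\C(A)$ with $T_\ell A'\simeq U'$ for each of the given primes. Then $A'[\ell^\infty]\simeq(T\otimes\qq_\ell)/U'$ contains $U/U'$.
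\end{proof}

\subsection{The local conditions}
Let $\p\nmid\ell$ be a prime of good reduction, with Frobenius element $\sigma\in G$. Then
\[ A_\p(k_\p)[\ell^m]\simeq(T/\ell^mT)^\sigma \qquad\text{and}\qquad \#A_\p(k_\p)=\det(1-\sigma). \]
By the Chebotarev density theorem, a conjugation-invariant condition modulo $\ell^m$ that holds for almost all Frobenius elements holds for every element of $G$.

\subsection{Reduction to a module of rank at most $g$}
We prove the following in Section \ref{sec_weight}.

\begin{thm}\label{reduce}
Let $\fl\mid\ell$ be admissible, and let $r$ be the $\ell$-rank of $A$ at $\fl$. There are a closed subgroup $Z\subseteq G$ and a $Z$-stable decomposition $T=T_0\oplus T_+$, with $T_0$ of rank at most $r$, such that:
\begin{enumerate}[(a)]
\item for every $z\in Z$ there is a $z'\in Z$ that agrees with $z$ on $T_0$ and for which $z'-1$ is invertible on $T_+$;
\item every trivial subquotient of the $Z$-module $T_0$ is isomorphic to a trivial subquotient of the $G$-module $T$.
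\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell^m\,\|\,N$ and put $f=v(t)$. Every element of $G$ fixes a submodule of $T/\ell^mT$ of length at least $f$. By (a), every element of $Z$ fixes a submodule of $T_0/\ell^mT_0$ of length at least $f$. Apply Proposition \ref{group} to the image of $Z$ in $\GL(T_0)$. It gives a trivial subquotient of $T_0$, killed by $\ell^m$, of length at least $2f-rm\geq2f-gm$. By (b) and Lemma \ref{global}, a single $A'\in\C(A)$ satisfies
\[ v(\#A'(K)[N])\geq 2v(t)-g\,v(N) \]
for all $\ell\mid N$. Every prime factor of $t$ divides $N$, so this is the first assertion. The second is the case $t=N^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lang}]
Let $\ell^m\,\|\,N$ with $m\geq1$. By (a), $\det(1-z\mid T_0)\equiv0\pmod{\ell^m}$ for all $z\in Z$. In particular $T_0\neq0$. If $T_0$ has rank one, then $Z$ acts trivially on $T_0/\ell^mT_0$. If it has rank two, we apply Theorem \ref{Katz} and scale the lattices into $T_0$. In both cases $T_0$ has a trivial subquotient of order $\ell^m$, and we conclude by (b) and Lemma \ref{global}.
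\end{proof}

\section{Fixed submodules for subgroups of $\GL_n(\zz_\ell)$}\label{sec_fixed}

In this section $n$, $\ell$, $G$ and $V$ are as in Proposition \ref{group}. For $\sigma\in G$ put
\[ K_\sigma=V^\sigma,\qquad I_\sigma=(\sigma-1)V, \]
so that $\len K_\sigma+\len I_\sigma=\len V$. Call a matrix \defi{residually unipotent} if it is unipotent modulo $\ell$. Let $G^+$ be the subgroup generated by the residually unipotent elements of $G$. It is normal and contains the kernel of reduction modulo $\ell$, and $G/G^+$ has order prime to $\ell$.

\begin{defin}
An element $\sigma\in G$ is \defi{generic} if $\len I_\sigma$ is maximal among the elements of the coset $G^+\sigma$.
\end{defin}

\subsection{Varying a generic element}

\begin{lem}\label{log}
Let $u\in\GL_R(\zz_\ell)$ be residually unipotent, with $R\leq\ell-2$. Then $\log u=(u-1)\eta$ for a unit $\eta$ of the ring $\zz_\ell[u]$.
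\end{lem}

\begin{proof}
Put $y=u-1$. By Cayley--Hamilton, $y^R\in\ell\zz_\ell[u]$. For $j\geq2$ we have $j-2\geq(\ell-2)v(j)\geq R\,v(j)$. So the elements $y^{j-2}/j$ lie in $\zz_\ell[u]$, and they tend to zero. Take $\eta=1+y\sum_{j\geq2}(-1)^{j-1}y^{j-2}/j$, which is a unit because $y$ is topologically nilpotent.
\end{proof}

\begin{lem}\label{flanders}
Let $\sigma\in G$ be generic, let $u\in G$ be residually unipotent, and put $X=\log u$. Then $XK_\sigma\subseteq I_\sigma$.
\end{lem}

\begin{proof}
Choose bases of the source and the target in which $\sigma-1$ is diagonal, with entries $d_1,\dots,d_n$. Put
\[ e_i=\min(v(d_i),m),\qquad S=\{i:e_i<m\},\qquad \varrho=\len I_\sigma=\sum_i(m-e_i). \]
Every $x\in G^+\sigma$ has $\len I_x\leq\varrho$. The Smith form of $x-1$ then shows that each of its $q\times q$ minors has valuation at least $qm-\varrho$.

Let $\rho$ be the representation of $\GL_n$ on the full exterior algebra, which has rank $2^n$. A given $q\times q$ minor of $x-1$ is a linear combination of minors of $x$ of all sizes. It therefore equals $L(\rho(x))$ for a $\zz_\ell$-linear form $L$. By Lemma \ref{log}, the matrix $d\rho(X)=\log\rho(u)$ is a $\zz_\ell$-linear combination of powers of $\rho(u)$. Since all the $u^j\sigma$ lie in $G^+\sigma$, we get $v(L(d\rho(X)\rho(\sigma)))\geq qm-\varrho$. Writing $Y=X\sigma$, this says:
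\begin{equation}\label{deriv}
\text{in any $q\times q$ minor of $\sigma-1+\epsilon Y$, the coefficient of $\epsilon$ has valuation $\geq qm-\varrho$.}
\end{equation}

We claim that $v(Y_{ij})\geq e_i+e_j-m$ for all $i,j$. First let $i\neq j$, and put $Q=S\smallsetminus\{i,j\}$. In the minor with rows $Q\cup\{i\}$ and columns $Q\cup\{j\}$, the coefficient of $\epsilon$ is $\pm Y_{ij}\prod_{s\in Q}d_s$. The claim follows from \eqref{deriv}, because
\[ (\#Q+1)m-\varrho=\sum_{s\in Q}e_s+e_i+e_j-m. \]

For the diagonal entries, put $y_s=Y_{ss}/d_s$ for $s\in S$. Applied to the principal minor on a subset $Q\subseteq S$, statement \eqref{deriv} gives
\[ v\Big(\sum_{s\in Q}y_s\Big)\geq-\sum_{s\in S\smallsetminus Q}(m-e_s). \]
If $i\in S$, comparing $Q=S$ with $Q=S\smallsetminus\{i\}$ gives $v(y_i)\geq e_i-m$, as required. If $i\notin S$, the principal minor on $S\cup\{i\}$ gives $v(Y_{ii}+d_i\sum_{s\in S}y_s)\geq m$. As $v(d_i)\geq m$ and the sum is integral, $v(Y_{ii})\geq m$. This proves the claim.

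The module $K_\sigma$ is spanned by the $\ell^{m-e_j}$-multiples of the source basis, and $I_\sigma$ by the $\ell^{e_i}$-multiples of the target basis. The claim therefore says that $YK_\sigma\subseteq I_\sigma$. Finally, $Y$ and $X$ agree on $K_\sigma$.
\end{proof}

\subsection{Canonical submodules}
The modules $K_\sigma$ and $I_\sigma$ need not be $G$-stable, so we average them. Genericity depends only on the image of $\sigma$ in the finite group $\GL(V)$. Choose a coset of $G^+$ uniformly at random, and then choose uniformly a generic element in the image of that coset. Write $\mathbb E$ for the expectation. This distribution is invariant under conjugation by $G$. For any submodule $U\subseteq V$, stable or not, put
\[ \kappa(U)=\mathbb E\len(U\cap K_\sigma),\qquad \iota(U)=\mathbb E\len(U\cap I_\sigma). \]
For $U'\subseteq U$, the difference $\kappa(U)-\kappa(U')$ is the expected length of the image of $U\cap K_\sigma$ in $U/U'$. The same holds for $\iota$ and $I_\sigma$.

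\begin{lem}\label{HN}
There are a real number $\theta\neq1/2$ and $G$-stable submodules $U,W\subseteq V$ such that $\len U-\len W\geq2f-\len V$ and
\begin{align}
\kappa(U)-\kappa(U')&>\theta\len(U/U') &&\text{for all submodules } U'\subsetneq U,\label{U}\\
\iota(W')-\iota(W)&<\theta\len(W'/W) &&\text{for all submodules } W'\supsetneq W.\label{W}
\end{align}
\end{lem}

\begin{proof}
We have $\kappa(U_1)+\kappa(U_2)\leq\kappa(U_1\cap U_2)+\kappa(U_1+U_2)$, while for $\len$ the corresponding relation is an equality. So the submodules that maximize $\kappa-\theta\len$ are closed under sum and intersection. If there is more than one, there are two of different lengths, and these determine $\theta$. Hence for all but finitely many $\theta\in[0,1]$ there is a unique maximizer $U_\theta$. Since $\kappa$ is $G$-invariant, $U_\theta$ is $G$-stable.

The maximum value is a continuous piecewise linear function of $\theta$ with derivative $-\len U_\theta$. It equals $\kappa(V)$ at $\theta=0$ and vanishes at $\theta=1$. Thus $\int_0^1\len U_\theta\,d\theta=\kappa(V)$. Defining $W_\theta$ in the same way from $\iota$, we obtain
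\[ \int_0^1(\len U_\theta-\len W_\theta)\,d\theta=\kappa(V)-\iota(V)=2\kappa(V)-\len V\geq2f-\len V. \]
The integrand is a step function, so it is at least $2f-\len V$ on some interval. Choose $\theta\neq1/2$ in that interval for which both maximizers are unique. The inequalities \eqref{U} and \eqref{W} express their strict maximality.
\end{proof}

We also need the following standard averaging bound; compare \cite{nv}.

\begin{lem}\label{coprime}
Let $F$ be a finite group of order prime to $\ell$, and let $M$ be a finite $\zz_\ell[F]$-module with $M^F=0$. Then the average of $\len M^\sigma$ over $\sigma\in F$ is at most $\frac12\len M$.
\end{lem}

\begin{proof}
Taking invariants under a subgroup of $F$ is exact. So we may replace $M$ by the sum of its composition factors, and then by the complex representation with the same Brauer character. There $\operatorname{Re}\operatorname{tr}\sigma\geq2\dim M^\sigma-\dim M$, and the traces have average zero.
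\end{proof}

\subsection{Proof of Proposition \ref{group}}
Take $\theta,U,W$ from Lemma \ref{HN} and put
\[ M=U/(U\cap W)\simeq(U+W)/W. \]
Then $\len M\geq2f-\len V$. We show that $G$ acts trivially on $M$.

\textbf{The action of $G^+$.} Let $u\in G$ be residually unipotent and $X=\log u$. Put $U'=U\cap X^{-1}W$ and $W'=W+XU$. Then $X$ induces an isomorphism $U/U'\to W'/W$. By Lemma \ref{flanders}, for generic $\sigma$ it carries the image of $U\cap K_\sigma$ into the image of $W'\cap I_\sigma$. Therefore
\[ \kappa(U)-\kappa(U')\leq\iota(W')-\iota(W). \]
This contradicts \eqref{U} and \eqref{W} unless $U'=U$, so $XU\subseteq W$. Since $U$ is $u$-stable, Lemma \ref{log} gives $(u-1)U=XU\subseteq W$. Hence $G^+$ acts trivially on $M$.

\textbf{The action of $G/G^+$.} This group has order prime to $\ell$, so $M=M^G\oplus M'$ with $M'$ stable and without invariants. Suppose that $M'\neq0$. Our random element is uniformly distributed in $G/G^+$, so Lemma \ref{coprime} gives $\mathbb E\len (M')^\sigma\leq\frac12\len M'$.

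Let $U'\subsetneq U$ be the preimage of $M^G$. The image of $U\cap K_\sigma$ in $U/U'\simeq M'$ is fixed by $\sigma$. So \eqref{U} gives $\theta<1/2$.

Let $W'\subseteq U+W$ be the preimage of $M'$. The image of $W'\cap I_\sigma$ in $W'/W\simeq M'$ contains $(\sigma-1)M'$, whose expected length is at least $\frac12\len M'$. So \eqref{W} gives $\theta>1/2$. This contradiction shows that $M=M^G$. \qed

\section{Reduction to weight zero}\label{sec_weight}

We now prove Theorem \ref{reduce}. Let $\fl$ be admissible, take $b_0$ from Lemma \ref{inertia}, and put $b=n!\,J(n)^2b_0$. By \eqref{beta}, admissibility says that $\ell>2nb$. Let $\bar V$ be the semisimplification of $A[\ell]$, let $\Gamma$ be the image of $G$ in $\GL(\bar V)$, and let $P$ be the kernel of $G\to\Gamma$. The group $P$ is pro-$\ell$, and its elements are residually unipotent.

\subsection{A central element}
The next lemma follows the pattern of Serre's construction of homotheties from tame inertia \cite{serre}. Here the element need not be a scalar, but the bounds do not depend on $A$.

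\begin{lem}\label{central}
The center of $\Gamma$ contains a semisimple element $\bar c$ whose eigenvalues have the form $a^w$ with $0\leq w\leq b$, and for which the eigenvalue $1$ has multiplicity at most $r$.
\end{lem}

\begin{proof}
Apply Theorem \ref{LP}. A normal $\ell$-subgroup acts trivially on a semisimple module, so $\Gamma_3=1$. Decompose $\bar V\otimes\bar\ff_\ell=\bigoplus_\chi V_\chi$ into nonzero eigenspaces for the abelian group $\Gamma_2$. The group $\Gamma_1/\Gamma_2$ is generated by elements of order $\ell>n$, so it permutes the $V_\chi$ trivially. Thus $\Gamma_1$ preserves each $V_\chi$ and centralizes $\Gamma_2$.

Let $h=[\Gamma:\Gamma_1]$, and let $\gamma\in\Gamma$ be the image of the element of Lemma \ref{inertia}. Then $\gamma^h\in\Gamma_1$. As $\Gamma_1/\Gamma_2$ is perfect, $\gamma^h\in z[\Gamma_1,\Gamma_1]$ for some $z\in\Gamma_2$. Partition $\{1,\dots,n\}$ into sets $S_\chi$ so that $\gamma^h$ has eigenvalues $a^{hw_i}$, $i\in S_\chi$, on $V_\chi$. Comparing the determinants of $z$ and $\gamma^h$ on $V_\chi$ gives
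\[ \chi(z^{n!})=a^{u_\chi},\qquad u_\chi=\frac{n!\,h}{\dim V_\chi}\sum_{i\in S_\chi}w_i\ \leq\ n!\,h\,b_0. \]
Put $\bar c=\prod_{\tau\in\Gamma/\Gamma_1}\tau z^{n!}\tau^{-1}$. This element of $\Gamma_2$ is central in $\Gamma$. It acts on $V_\chi$ by $a^w$, where $w$ is a sum of $h$ of the nonnegative integers $u_{\chi'}$, one of which is $u_\chi$. So $0\leq w\leq b<\ell-1$, and $a^w=1$ only if $w_i=0$ for all $i\in S_\chi$.
\end{proof}

Lift $\bar c$ to an element $c\in G$ of order dividing $\ell-1$, and let $\alpha\in\zz_\ell^\times$ be the Teichm\"uller lift of $a$. We obtain a grading
\[ T=\bigoplus_{w=0}^bT_w,\qquad c=\alpha^w\text{ on }T_w, \]
in which $T_0$ has rank at most $r$. Put $T_+=\bigoplus_{w>0}T_w$, and let $Z$ be the centralizer of $c$ in $G$. It preserves each $T_w$.

\subsection{A triangular factorization}
Let $P_+$ be the group of $x\in P$ such that $(x-1)T_w\subseteq\bigoplus_{w'>w}T_{w'}$ for all $w$. Define $P_-$ in the same way with $w'<w$. Both are closed and normalized by $Z$.

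\begin{lem}\label{factor}
We have $G=P_+ZP_-$.
\end{lem}

\begin{proof}
For $\sigma\in G$, the elements $c$ and $\sigma c\sigma^{-1}$ have the same image in $\Gamma$, and each generates a complement to $P$ in $\langle c\rangle P$. By Schur--Zassenhaus they are conjugate under $P$. Hence $G=PZ$, and it suffices to show that $P=P_+P_0P_-$, where $P_0=P\cap Z$.

Let $P^1=P$ and $P^{i+1}=(P^i)^\ell[P,P^i]$. Closed subgroups of $\GL_n(\zz_\ell)$ are topologically finitely generated, so the $P^i$ are open and have trivial intersection. Each $P^i/P^{i+1}$ is an $\ff_\ell$-vector space, central in $P/P^{i+1}$, and it is a sum of eigenlines for $c$.

We lift these eigenlines by the usual coprime action argument (compare \cite{boston}). Fix one, and let $Q\subseteq P^i$ be minimal among the closed $c$-stable subgroups mapping onto it. The Frattini quotient of $Q$ is a semisimple $\ff_\ell[\langle c\rangle]$-module, so minimality forces it to be a line. Thus $Q$ is topologically generated by one element $x$, and $cxc^{-1}=x^{\alpha^j}$ for some $j$.

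The matrix $X=\log x$ satisfies $cXc^{-1}=\alpha^jX$. So a component $T_w\to T_{w'}$ of $X$ can be nonzero only if $w'-w\equiv j\pmod{\ell-1}$. Since $2b<\ell-1$, all these components have the same degree $w'-w$. The eigenvalues of $x-1$ have valuation at least $1/n>1/(\ell-1)$, so $x=\exp X$. Hence $x$ lies in $P_+$, $P_0$ or $P_-$, according to the sign of the degree.

It follows that $P^i/P^{i+1}$ is generated by the images of $P^i\cap P_+$, $P^i\cap P_0$ and $P^i\cap P_-$. These images are central in $P/P^{i+1}$, so induction gives $P=P_+P_0P_-P^i$ for all $i$. The set $P_+P_0P_-$ is compact, and therefore equals $P$.
\end{proof}

\subsection{Proof of Theorem \ref{reduce}}
For (a), take $z'=c^sz$, which agrees with $z$ on $T_0$. If $\xi$ is an eigenvalue of $z$ on $T_w/\ell T_w$ with $w>0$, then $a^{ws}\xi=1$ for at most $w\leq b$ classes $s$ modulo $\ell-1$. Since $nb<\ell-1$, some $s$ avoids all these classes.

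For (b), let $\pi\colon T\to T_0$ be the projection along $T_+$. Write $\sigma\in G$ as $x_+zx_-$ by Lemma \ref{factor}. There are no negative weights, so $x_-$ fixes $T_0$ pointwise and $\pi x_+=\pi$. Therefore
\[ \pi(\sigma y)=zy\qquad\text{for all }y\in T_0. \]
Let $L/L'$ be a trivial subquotient of the $Z$-module $T_0$, and let $U\subseteq T$ be the span of $GL$. The displayed formula shows that $\pi(U)=L$, and that the resulting surjection $U\to L/L'$ sends $\sigma y$ to the class of $y$ for all $\sigma\in G$ and $y\in L$. This surjection is therefore $G$-invariant, and $L/L'$ is a trivial quotient of $U$. \qed

\section{Analysis at the remaining primes}\label{sec_small}

In this section we prove Theorem \ref{soft}. We may assume that $k=\lceil g/2\rceil$.

We first record a criterion. Let a group act on a finite-dimensional vector space $V$. Then $V$ has a trivial composition factor if and only if
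\begin{equation}\label{det}
\det\Big(\sum_\sigma x_\sigma(\sigma-1)\Big)=0
\end{equation}
for all finite sums with indeterminate coefficients $x_\sigma$. One direction is clear. For the other, \eqref{det} implies that the elements $\sigma-1$ span a proper ideal in the image of the group algebra. The trivial module is then a simple module over this image, and so it occurs in the faithful module $V$.

\begin{lem}\label{field}
Let $V$ have dimension $2g$ over an algebraically closed field, and let $\Delta\subseteq\GL(V)\times\mathbb G_m$ be a finitely generated group with no trivial composition factor on $V$. Suppose that every $(\sigma,\mu)\in\Delta$ satisfies
\[ \dim V^\sigma\geq k\qquad\text{and}\qquad\det(x-\sigma)=\det(x-\mu\sigma^{-1}). \]
Then all the values $\mu$ are roots of unity.
\end{lem}

\begin{proof}
We may replace $V$ by its semisimplification. Both conditions are closed, so they hold on the Zariski closure $H$ of $\Delta$, and $H^\circ$ is reductive. Suppose that the character $\mu$ has infinite image. It then pairs nontrivially with a cocharacter of the central torus of $H^\circ$. Summing the conjugates of that cocharacter under $H/H^\circ$, we get a cocharacter $\nu$ that is central in $H$ and has $\langle\mu,\nu\rangle\neq0$.

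The weights of $\nu$ on $V$ are symmetric under $j\mapsto\langle\mu,\nu\rangle-j$. So the weight zero space $V_0$ has dimension at most $g$. Multiplying any $\sigma$ by a general value of $\nu$ removes its fixed vectors in the other weight spaces. Hence $\dim V_0^\sigma\geq k\geq\frac12\dim V_0$ for all $\sigma$, and in particular $V_0\neq0$.

The action of $\Delta$ on $V_0$ is defined over a finitely generated ring, and some coefficient of a determinant \eqref{det} on $V_0$ is nonzero. Invert this coefficient and reduce modulo a maximal ideal. We obtain a representation over a finite field with no trivial composition factor, and the fixed spaces have not become smaller. This contradicts Theorem \ref{GM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soft}]
Let $\mathcal O$ be the coordinate ring of $(\GL_n\times\mathbb G_m)^{n^2+3}$ over $\zz$, and let $\Delta$ be the group generated by the universal pairs $(\sigma_i,\mu_i)$. Let $\mathfrak a\subseteq\mathcal O$ be generated by the minors of $\sigma-1$ of size $n-k+1$ and the coefficients of $\det(x-\sigma)-\det(x-\mu\sigma^{-1})$, for all $(\sigma,\mu)\in\Delta$. Let $\mathfrak b$ be generated by the coefficients of the determinants \eqref{det}.

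By Lemma \ref{field}, the $\mu_i$ are roots of unity at each of the finitely many generic points of $V(\mathfrak a)\smallsetminus V(\mathfrak b)$. Since $\mathcal O$ is noetherian, there are $E,C_0\geq1$, depending only on $g$, such that
\begin{equation}\label{null}
\big((\mu_i^E-1)\mathfrak b\big)^{C_0}\subseteq\mathfrak a\qquad\text{for all }i.
\end{equation}

Now let $\ell^m\,\|\,N$. Let $R\subseteq\End(T)$ be the $\zz_\ell$-span of $G$, and let $I$ be the span of the elements $\sigma-1$. By Cayley--Hamilton, $I$ contains the nonzero integer $\#A_\p(k_\p)$ for any good $\p\nmid\ell$. So $R/I\simeq\zz/\ell^s\zz$ for some $s$.

Choose $n^2+1$ Galois elements whose pairs $(\sigma,1)$ span the same submodule of $\End(T)\oplus\zz_\ell$ as all such pairs do. Choose two more whose cyclotomic characters topologically generate the image of the cyclotomic character. Their matrices and cyclotomic characters define a homomorphism $\mathcal O\to\zz_\ell$. By the local hypothesis and the Weil pairing, it maps $\mathfrak a$ into $\ell^m\zz_\ell$. The scalar $\ell^s\in I$ is a linear combination of the chosen $\sigma_i-1$, so the ideal generated by the image of $\mathfrak b$ contains $\ell^{ns}$. Moreover $\min_iv(\mu_i^E-1)=v(w)$. Thus \eqref{null} gives
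\[ m\leq C_0\,(v(w)+ns). \]

As a left $G$-module, $R$ embeds in $T^n$. It therefore has a filtration with $n$ graded pieces, each a submodule of $T$. The induced filtration of $R/I$ shows that $T$ has a trivial subquotient of length at least $s/n$. Lemma \ref{global} now gives the theorem with $C=n^2C_0$.
\end{proof}

\section{Exceptional isogeny classes}\label{sec_ex}

The following products of quadratic twists show how little room there is in Theorems \ref{main} and \ref{soft}. The underlying representation of $(\zz/2\zz)^s$ is the standard extremal example for fixed spaces; see \cite[\S1]{gm}.

\begin{prop}
Let $s\geq2$ and $h\geq0$, and put $g=2^s-1+h$ and $k=2^{s-1}-1+h$. Let $N$ be a power of a prime $\ell\geq5$. There are a number field $K\subset\qq_\ell$ and an abelian variety $A/K$ of dimension $g$ such that $A_\p(k_\p)$ contains $(\zz/N\zz)^k$ for almost all $\p$, while every $A'\in\C(A)$ has
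\[ \#A'(K)[N]\leq N^h=N^{2k-g+1}. \]
\end{prop}

\begin{proof}
The curve $X_1(N)$ has a rational cusp. It therefore has infinitely many points over the henselian field $\bar\qq\cap\qq_\ell$. So there is an elliptic curve $\mathcal E$ with a point of order $N$ over a number field $K\subset\qq_\ell$. Choose an extension of $K$ with group $(\zz/2\zz)^s$, and put
\[ A=\mathcal E^h\times\prod_{\chi\neq1}\mathcal E^\chi, \]
where $\mathcal E^\chi$ is the quadratic twist by a character $\chi$ of that group. At least $2^{s-1}-1$ nontrivial characters are trivial on any given Frobenius element, which gives the local statement.

The composition factors of $\mathcal E^\chi[\ell]$ are $\chi$ and $\chi\omega$, where the cyclotomic character $\omega$ has order $\ell-1>2$. So $A[\ell]$ has exactly $h$ trivial composition factors, and the same holds for every $A'[\ell]$. Hence $A'(K)[N]$ is generated by at most $h$ elements.
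\end{proof}

Since $K\subset\qq_\ell$, the prime $\ell$ is admissible as soon as $\ell>\beta(g)$, and it does not divide $w$ once $\ell>E+1$. Taking $h=0$, we see that the conclusion $N\mid\#A'(K)_\tors$ of Theorem \ref{main}, and the conclusion of Theorem \ref{soft}, both fail for $k=(g-1)/2$.

\end{document}
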